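\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hth}{H_{\mathrm{thick}}}
\newcommand{\Hn}{H_{\mathrm{neck}}}
\newcommand{\Htr}{H_{\mathrm{trigger}}}
\newcommand{\heat}{(\partial_t-\Delta)}

\title[An elementary construction of flows with surgery]{An elementary construction of mean curvature flow with surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
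We give a short proof of the existence of mean curvature flow with surgery for closed embedded mean-convex surfaces in $\R^3$. Apart from textbook material, the only input is Andrews' noncollapsing estimate. The proof does not use weak solutions, Huisken's monotonicity formula, pseudolocality, the classification of ancient solutions, or a canonical neighborhood theorem. We estimate the flow only at and below the surgery scale, and we locate the necks by following the inscribed radius along a path.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A flow with surgery avoids singularities by cutting along thin necks shortly before they pinch. The idea goes back to the work of Hamilton \cite{Ham} and Perelman \cite{Per1,Per2} on the Ricci flow.\\

For the mean curvature flow it was carried out by Huisken-Sinestrari \cite{HS2} for two-convex hypersurfaces of dimension at least three, and by Brendle-Huisken \cite{BH1} and Haslhofer-Kleiner \cite{HK2} for mean-convex surfaces. Haslhofer \cite{H1} later found a third proof for surfaces, which extends to the free boundary setting \cite{H2}. See also \cite{DH} for flows with generic singularities, and \cite{Sz} for a different notion of surgery, in which a perturbed flow passes through nondegenerate singularities.\\

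Each of the three proofs for surfaces rests on a substantial theory. The one in \cite{BH1} combines \cite{HS2} with pseudolocality and the estimates from \cite{Bre,HK1}. The one in \cite{HK2} extends the theory of \cite{HK1} across surgeries, using one-sided minimization and an almost monotonicity formula, and then analyzes ancient solutions and standard solutions to obtain canonical neighborhoods. The one in \cite{H1} obtains canonical neighborhoods from White's theory of weak solutions \cite{W1,W2} and the classification results \cite{BC,ADS}. The aim of this paper is to give a proof that needs none of this. The terminology is recalled in Section \ref{sec_def}.

\begin{theorem}[existence of mean curvature flow with surgery]\label{thm_main}
Let $K_0\subset\R^3$ be a smooth compact mean-convex domain. There is a $\bar\delta>0$, and for every $\delta\leq\bar\delta$ a $\Theta<\infty$, such that whenever $\mathcal{H}=(\Hth,\Hn,\Htr)$ satisfies
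\begin{equation}\label{eq_par}
\Hn\geq\Theta,\qquad \Htr\geq\Theta\Hn,\qquad \Hth\leq\tfrac{1}{10}\Hn,
\end{equation}
there exists a $(\delta,\mathcal{H})$-flow $\{K_t\}_{t\geq 0}$ starting at $K_0$. It becomes extinct after finitely many surgeries.
\end{theorem}

Let us describe the proof. Much of the work in \cite{HK2,H1} concerns scales far above the neck radius, where surgeries look microscopic and may be numerous. We never estimate the curvature at such scales. There are three steps.

First, we show that for every $\eta>0$ and all large $m$ the integral
\begin{equation}\label{eq_E}
E_{\eta,m}(K)=\int_{\partial K}\Big(-\frac{\lambda_1}{H}-\eta\Big)_+^m\,H^3\,dA
\end{equation}
is nonincreasing, both along the flow and under surgery. It scales like an inverse length, so the smooth part of any blowup limit is locally convex.

Second, we prove that $H\leq\Lambda/r$ near any interior ball whose radius $r$ is at most the neck radius. If this holds below some scale, then blowup limits at that scale are smooth and convex. In particular they are star-shaped, and the maximum principle gives the same estimate at twice the scale.

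Third, we follow a path from the thick part to the trigger part, and blow up at the last point where the inscribed radius equals the neck radius. The limit is an unbounded convex domain, and going to infinity in it along the path we find a round cylinder of exactly the neck radius. Hence every such path runs through an arbitrarily good neck, which is all that is needed to continue the flow.\\

Several of the ingredients are adapted from earlier work. The monotonicity of \eqref{eq_E} is a variant of the $L^p$-estimate of Huisken-Sinestrari \cite{HS1}, with no Stampacchia iteration afterwards, and carrying such integrals through surgeries is an idea from \cite{HS2}. Induction on scales and the exclusion of cones go back to Perelman \cite{Per1}; for the mean curvature flow see \cite{SW}, and especially the global convergence theorem in \cite{HK1}, on which Proposition \ref{prop_limit} is modeled. Closing the induction with an estimate for radial graphs, in place of the monotonicity formula, is an idea from the work of Brendle-Huisken on a fully nonlinear flow \cite{BH2}. Proposition \ref{prop_inscribed} is known \cite{Bre,HK3}, and we include a direct proof. Our contribution is the third step, and the observation that it makes these short versions of the first two steps sufficient.

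We use short-time existence, the continuation criterion and the evolution equations from \cite{Hui}, the weak and strong maximum principle, Theorem \ref{thm_andrews} (noncollapsing), and Tietze's theorem \cite{Tie} that a closed, connected, locally convex subset of $\R^3$ is convex. Everything else is proved below. In contrast to \cite{H1}, we do rely on noncollapsing, so we make no claim about the free boundary setting.

\bigskip

\section{Definitions and basic properties}\label{sec_def}

Domains are closed and have smooth boundary. We write $\nu$ for the outward normal, $\lambda_1\leq\lambda_2$ for the principal curvatures, and $P(x,t,r)=B(x,r)\times(t-r^2,t]$. Mean-convex means $H=\lambda_1+\lambda_2>0$. The following definitions are taken from \cite{HK2,H1}. We fix any cap separation parameter $\Gamma\geq 10$, and always assume $\delta\leq\frac{1}{100\Gamma}$.

\begin{definition}[necks and caps]\label{def_cap}
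A flow has a \emph{strong $\delta$-neck} with center $p$ and radius $r$ (or curvature $1/r$) at time $t_0$, if on $B(0,1/\delta)\times(-1,0]$ the flow $r^{-1}(K_{t_0+r^2t}-p)$ is $\delta$-close in $C^{\lfloor 1/\delta\rfloor}$ to a shrinking solid round cylinder with final radius $1$, whose axis passes through the origin.

A \emph{standard cap} is a convex domain that equals a solid unit half-cylinder outside a ball of radius $10$. The neck is \emph{replaced by a pair of standard caps} if $K^-=K_{t_0}$ is replaced by a domain $K^\sharp\subseteq K^-$ such that:
\begin{enumerate}[(a)]
\item $K^\sharp$ and $K^-$ agree outside the \emph{surgery ball} $B=B(p,5\Gamma r)$.
\item $|\nabla^\ell A|\leq C_\ell r^{-1-\ell}$ on $\partial K^\sharp\cap B$ for all $\ell\geq 0$.
\item Every negative value of $\lambda_1/H$ on $\partial K^\sharp\cap B$ is bounded below by some value of $\lambda_1/H$ on $\partial K^-\cap B$.
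\item In $B(0,10\Gamma)$, the domain $r^{-1}(K^\sharp-p)$ is $\delta'$-close to two disjoint standard caps at distance $\Gamma$ from the origin, where $\delta'=\delta'(\delta)\to 0$ as $\delta\to 0$.
\end{enumerate}
\end{definition}

\begin{definition}[flow with surgery]\label{def_flow}
A \emph{$\delta$-flow} is a concatenation of finitely many smooth mean-convex flows. At each transition time $t$, some disjoint strong $\delta$-necks in $K_t^-$ are replaced by pairs of standard caps, giving $K_t^\sharp$, and then some components are discarded, giving the next initial domain $K_t^+$. All neck radii lie within a factor $2$ of one number $r_\sharp$. A \emph{$(\delta,\mathcal{H})$-flow} is a $\delta$-flow $\{K_t\}_{t\geq0}$ of compact domains such that:
\begin{enumerate}[(a)]
\item $H\leq\Htr$, and the transition times are exactly the times at which equality holds somewhere.
\item The necks have curvature $\Hn$, and form a minimal collection that separates $\{H=\Htr\}$ from $\{H\leq\Hth\}$ in $K_t^-$.
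\item The discarded components are exactly those on which $H>\Hth$. Of any two facing caps exactly one is discarded.
\item If one of the necks is a strong $\hat\delta$-neck with $\hat\delta<\delta$, then Definition \ref{def_cap}(d) holds for it with $\hat\delta$ in place of $\delta$.
\end{enumerate}
\end{definition}

\begin{remark}[the discarding threshold]
Item (c) is stated as in \cite{HK2}. In \cite[Definition 2.4]{H1} the threshold in (c) is $\frac{1}{10}\Hn$. Theorem \ref{thm_main} covers both versions: for $\Hth\ll\Hn$ it gives the flows of \cite{HK2}, and for $\Hth=\frac{1}{10}\Hn$ it gives flows exactly as defined in \cite{H1}. The necks of the latter flows also separate $\{H=\Htr\}$ from every smaller thick set. Only their minimality refers to the discarding threshold. This is natural, since otherwise a component that contains a trigger point, and on which $\min H$ lies between the two thresholds, could be neither cut nor discarded.
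\end{remark}

A mean-convex domain $K$ is \emph{$\alpha$-noncollapsed} if for every $x\in\partial K$ the two open balls of radius $\alpha/H(x)$ tangent at $x$ lie in $K$ and in its complement, respectively. The \emph{inscribed ball} at $x$ is the largest ball in $K$ tangent at $x$. Its radius is $1/\mu(x)$, where
\begin{equation}\label{eq_mu}
\mu(x)=\sup_{y\in\partial K\setminus\{x\}}\frac{2\langle x-y,\nu(x)\rangle}{|x-y|^2}.
\end{equation}
The function $\mu$ is continuous, and if $\mu(x)>\lambda_2(x)$, then the inscribed ball touches $\partial K$ at a second point. On an $\alpha$-noncollapsed domain we have
\begin{equation}\label{eq_comp}
|\lambda_i|\leq H/\alpha,\qquad H/2\leq\lambda_2\leq\mu\leq H/\alpha.
\end{equation}

\begin{theorem}[{noncollapsing \cite{And}, \cite[Theorem 2]{ALM}}]\label{thm_andrews}
The smooth mean curvature flow of compact domains preserves $\alpha$-noncollapsedness. Moreover, along any smooth flow of mean-convex domains, $\heat\mu\leq|A|^2\mu$ in the viscosity sense.\footnote{In \cite{ALM} the surfaces are compact. The proof is a computation at a point, or tangent direction, where the supremum in \eqref{eq_mu} is attained. It is attained for noncompact domains as well, since $\mu>0$ and the quotient is at most $2/|x-y|$.}
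\end{theorem}

Let us now specify the surgery, which bends the neck inwards as in \cite{Ham,HS2,HK2}. Set $\phi(\zeta)=e^{3-9/\zeta}$ for $\zeta>0$ and $\phi(\zeta)=0$ for $\zeta\leq 0$. Then $\phi(3)=\phi'(3)=1$, and $\phi''>0$ on $(0,3]$. In cylindrical coordinates $(s,\theta,x_3)$, our standard cap is $\{s^2+\phi(x_3)\leq 1\}$. It has $\lambda_1>0$ where $x_3>0$, and $H\geq 2(4s^2+\phi'^2)^{-1/2}\geq 2/\sqrt5$ everywhere.

Consider a strong $\delta$-neck, normalized to $p=0$ and $r=1$. As $x_3$-axis take a line through $0$ whose unit cylinder best approximates $K^-$ in $C^0$ on $B(0,20\Gamma)$. In $B(0,10\Gamma)$ we can write $K^-=\{s^2\leq 1+u(\theta,x_3)\}$. By the standard interior estimates \cite{EH} and interpolation, every $C^\ell$-norm of $u$ is bounded, and tends to zero as $\delta\to 0$. Fix a cutoff function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and in $B(0,10\Gamma)$ set
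\begin{equation}\label{eq_surgery}
K^\sharp=\{s^2\leq 1+\chi(\zeta)u-\phi(\zeta)\},\qquad \zeta=\Gamma+3-|x_3|.
\end{equation}

\begin{lemma}[surgery]\label{lem_surgery}
There are $\bar\delta,\alpha_0\in(0,1)$ and $m_0<\infty$ such that for $\delta\leq\bar\delta$ the modification \eqref{eq_surgery} satisfies Definition \ref{def_cap} and Definition \ref{def_flow}(d), and:
\begin{enumerate}[(i)]
\item $H\geq\frac{1}{2r}$ on $\partial K^\sharp\cap B(p,r/\delta)$.
\item If $K^-$ is $\alpha$-noncollapsed with $\alpha\leq\alpha_0$, then so is $K^\sharp$.
\item $E_{\eta,m}(K^\sharp)\leq E_{\eta,m}(K^-)$ for all $\eta>0$ and $m\geq m_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\delta$ we have $|u|\leq\phi(1)$, and so $K^\sharp\subseteq K^-$. The modification takes place in $B(0,2\Gamma)$, and for $u=0$ it produces two standard caps at distance $\Gamma$ from the origin. This gives (i), and items (a), (b), (d) of Definition \ref{def_cap}. Definition \ref{def_flow}(d) holds because the construction does not involve $\delta$.

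At boundary points in $B(0,5\Gamma)$, assertion (ii) follows from (i) and closeness to the two caps. At the other points, the exterior ball clearly survives. So does the interior ball, since a ball in $K^-$ that meets $B(0,2\Gamma)$ has radius at most $2$ and hence lies in $B(0,3\Gamma)$.

Finally, for a surface $\{s^2=w(\theta,x_3)\}$ that is $C^2$-close to the unit cylinder, $\sigma=-\lambda_1/H$ and the density of $H^3dA$ are smooth functions of the $2$-jet of $w$, and at the cylinder $\partial\sigma/\partial w_{33}=\frac12$. Also, $\phi,\phi'=o(\phi'')$ as $\zeta\searrow 0$. Hence there is a $\zeta_0\in(0,1)$ such that, for small $\delta$, points with the same coordinates $(\theta,x_3)$ and with $\zeta\leq\zeta_0$ satisfy
\begin{equation}
\sigma^\sharp\leq\sigma^--\tfrac14\phi'',\qquad (H^3dA)^\sharp\leq e^{C\phi''}(H^3dA)^-.
\end{equation}
Where $\zeta\geq\zeta_0$ we have $\lambda_1>0$ on $\partial K^\sharp$, provided $\delta$ is small. This proves Definition \ref{def_cap}(c). Since $\sigma^-\leq 1$, we also get $(\sigma^\sharp-\eta)_+\leq e^{-\phi''/4}(\sigma^--\eta)_+$, which gives (iii) with $m_0=4C$.
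\end{proof}

\begin{convention}\label{conv}
We fix $K_0$, and $\alpha\leq\alpha_0$ such that $K_0$ is $\alpha$-noncollapsed. An \emph{admissible flow} with neck radius $r_\sharp$ is a $\delta$-flow on a compact interval $[0,T]$, with $\delta\leq\bar\delta$ and initial domain $K_0$, in which all surgeries are done by \eqref{eq_surgery} on necks of radius $r_\sharp$, and simultaneous necks have disjoint balls $B(p,r_\sharp/\delta)$. At transition times, statements about $K_t$ refer to both $K_t^-$ and $K_t^+$. The points of $\partial K_t^+$ in the surgery balls of time $t$ are called \emph{new}. Near all its other boundary points, $K_t^+$ agrees with $K_t^-$.
\end{convention}

Admissible flows are nested, and they are $\alpha$-noncollapsed by Theorem \ref{thm_andrews} (noncollapsing) and Lemma \ref{lem_surgery} (surgery). The maximum principle applies to them as usual, once the desired bound has been checked at new points. Here is a first instance.

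\begin{lemma}[derivative estimates]\label{lem_der}
Consider a smooth $\alpha$-noncollapsed flow, or a rescaled admissible flow with $r_\sharp\geq r$. If it is defined in $P(x,t,r)$ and satisfies $H\leq 1/r$ there, then $|\nabla^\ell A|\leq C(\ell,\alpha)r^{-1-\ell}$ in $P(x,t,r/2)$.
\end{lemma}

\begin{proof}
We take $r=1$ and argue by induction on slightly shrinking parabolic balls, as in \cite{EH}. The case $\ell=0$ is \eqref{eq_comp}. Once the lower derivatives are bounded, we have
\begin{equation*}
\heat|\nabla^kA|^2\leq-2|\nabla^{k+1}A|^2+C(1+|\nabla^kA|^2)\qquad(k\leq\ell).
\end{equation*}
For a space-time cutoff function $\psi$ and large $N$, the function $\Phi=\psi^2|\nabla^\ell A|^2+N|\nabla^{\ell-1}A|^2$ thus satisfies $\heat\Phi\leq C$. It is bounded on the parabolic boundary, and at new points by Definition \ref{def_cap}(b). Hence it is bounded.
\end{proof}

\begin{definition}[blowup sequence]
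A \emph{blowup sequence} is a sequence of flows $\K^j=\{K^j_t\}_{t\in[-T_j,0]}$, with $T_j\to\infty$, obtained from admissible flows by translating in space-time and parabolically dilating by factors that tend to infinity. All quantities, including $r_\sharp$, then refer to the rescaled flows.
\end{definition}

For small $r_\sharp$ there are no surgeries on some fixed initial time interval, and the curvature is uniformly bounded there. So the condition $T_j\to\infty$ is automatic when we blow up at times where the maximal curvature tends to infinity. We will pass to subsequences without further comment.

\bigskip

\section{Convexity estimate}

In this section, we show that \eqref{eq_E} is monotone. On the set $\{\lambda_1<\lambda_2\}$, let $e_1,e_2$ be an oriented principal frame. It is unique up to a common sign, so the one-form $\omega=\langle\nabla e_1,e_2\rangle$ is well defined. We have $\nabla_XA(e_1,e_2)=(\lambda_1-\lambda_2)\omega(X)$, and the equations of Codazzi and Gauss read
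\begin{equation}\label{eq_GC}
\begin{gathered}
e_2\lambda_1=(\lambda_1-\lambda_2)\,\omega(e_1),\qquad e_1\lambda_2=(\lambda_1-\lambda_2)\,\omega(e_2),\\
d\omega=-\lambda_1\lambda_2\,dA.
\end{gathered}
\end{equation}
The Weingarten map evolves by $\heat A^i_j=|A|^2A^i_j$. Hence $\heat H=|A|^2H$ and $\heat\lambda_1=|A|^2\lambda_1+2(\lambda_2-\lambda_1)|\omega|^2$, and so $\sigma=-\lambda_1/H$ satisfies
\begin{equation}\label{eq_sigma}
\heat\sigma=2\langle\nabla\log H,\nabla\sigma\rangle-2(1+2\sigma)|\omega|^2.
\end{equation}

\begin{proposition}[{monotonicity, c.f. \cite{HS1}}]\label{prop_mono}
For every $\eta>0$ there is an $m=m(\eta,\alpha)$ such that $E_{\eta,m}(K_t)$ is nonincreasing along every admissible flow.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_surgery} (surgery) we only have to consider the smooth evolution. Set $f=(\sigma-\eta)_+\leq 1/\alpha$, and let $C$ denote constants that depend only on $\eta$ and $\alpha$. Inserting $\lambda_1=-\sigma H$ and $\lambda_2=(1+\sigma)H$ into \eqref{eq_GC}, we see that on $\{\sigma\geq\eta\}$ we have
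\begin{equation}\label{eq_aux}
|\nabla\log H|\leq C(|\omega|+|\nabla\sigma|),\qquad |A|^2dA\leq C\,d\omega.
\end{equation}
Using \eqref{eq_sigma} and $\partial_t\,dA=-H^2dA$, integrating by parts, and dropping nonpositive terms, we get
\begin{multline*}
\frac{d}{dt}E_{\eta,m}\leq\int H^3f^{m-1}\Big(-\alpha m(m-1)|\nabla\sigma|^2-2m|\omega|^2\\
+4m|\nabla\sigma||\nabla\log H|+3f|A|^2\Big)dA.
\end{multline*}
By \eqref{eq_aux} and Stokes' theorem, the last term contributes at most
\begin{equation*}
C\int H^3f^m\,d\omega\leq C\int H^3f^{m-1}|\omega|\big(m|\nabla\sigma|+|\nabla\log H|\big)dA.
\end{equation*}
Eliminating $\nabla\log H$ by \eqref{eq_aux}, we arrive at
\begin{multline*}
\frac{d}{dt}E_{\eta,m}\leq-\int H^3f^{m-1}\Big((\alpha m^2-Cm)|\nabla\sigma|^2\\
-Cm|\nabla\sigma||\omega|+(2m-C)|\omega|^2\Big)dA.
\end{multline*}
For large $m$ the quadratic form in parentheses is positive definite.
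\end{proof}

\begin{corollary}[local convexity]\label{cor_convex}
Wherever time slices of a blowup sequence converge smoothly, the limit satisfies $\lambda_1\geq 0$.
\end{corollary}

\begin{proof}
Before rescaling we have $E_{\eta,m}\leq E_{\eta,m}(K_0)$, and a dilation by $\lambda$ divides $E_{\eta,m}$ by $\lambda$. So the limit satisfies $\lambda_1\geq-\eta H$ for all $\eta>0$ wherever $H>0$. Where $H=0$ we have $A=0$ by \eqref{eq_comp}.
\end{proof}

\bigskip

\section{Curvature estimate}

In this section, we bound the curvature near interior balls. Given an open set $\Omega\ni 0$, consider the lower semicontinuous function
\begin{equation}\label{eq_rho}
\rho(\xi)=\sup\{a:[0,a\xi]\subset\Omega\}\qquad(\xi\in S^2).
\end{equation}
If $\Omega$ is the interior of a domain, we call the boundary points $\rho(\xi)\xi$ \emph{visible}. If $\langle x,\nu\rangle>0$ at $x=\rho(\xi)\xi$, then by the implicit function theorem $\rho$ is smooth near $\xi$ and all boundary points near $x$ are visible. Along a smooth flow the same holds in space-time.

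\begin{lemma}[{star-shaped flows, c.f. \cite{Tso,EH,BH2}}]\label{lem_star}
For every $R\geq1$ there is an $M_R\geq 1$ with the following property. Let $\{\tilde K_t\}_{t\in[-1,0]}$ be a smooth mean-convex flow, or a rescaled admissible flow with $r_\sharp\geq 1$, such that $0$ is an interior point of $\tilde K_0$. Suppose that at all times $\langle x,\nu\rangle\geq\frac12$ at the visible points in $B(0,3R)$. Then $H\leq M_R$ at the visible points of $\partial\tilde K_0\cap B(0,R)$.
\end{lemma}

\begin{proof}
At the visible points in $B(0,3R)$, the function $w=\langle x,\nu\rangle-\frac14$ satisfies
\begin{equation*}
\tfrac14\leq w\leq 3R,\qquad|\nabla w|\leq 3R|A|,\qquad\heat w=|A|^2(w+\tfrac14)-2H.
\end{equation*}
Let $\psi$ be a cutoff function supported in $B(0,2R)\times(-1,0]$ that equals $1$ on $B(0,R)\times\{0\}$. On each closed interval of smooth evolution, the visible points in $B(0,3R)$ form a relatively open and closed part of the boundary. So $Q=\psi H/w$ has a maximum among the visible points, which we may assume is positive. It suffices to bound it.

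At new points, $Q$ is bounded by Definition \ref{def_cap}(b). Any other visible point of $\tilde K_t^+$ is also a visible point of $\tilde K_t^-$. We can thus assume that $\nabla\log Q=0$ and $\heat\log Q\geq 0$ at the maximum. This gives
\begin{align*}
\frac{|A|^2}{4w}&\leq\frac{2H}{w}+\frac{\heat\psi}{\psi}+2|\nabla\log\psi|^2-2\langle\nabla\log w,\nabla\log\psi\rangle\\
&\leq C(R)\Big(\frac{|A|}{\psi}+\frac{1}{\psi^2}\Big).
\end{align*}
Hence $\psi|A|$, and therefore $Q$, is bounded in terms of $R$.
\end{proof}

We now fix $\Lambda=2M_2/\alpha$, and say that a flow is \emph{regular at scale $r$} if for all $z$ and $t$,
\begin{equation}\label{eq_reg}
B(z,r)\subseteq K_t\quad\Longrightarrow\quad H\leq\Lambda/r\ \textrm{ on }\ \partial K_t\cap B(z,r+r/\Lambda).
\end{equation}
Since our flows are nested, the hypothesis at one time gives the conclusion at all earlier times as well. A blowup sequence is \emph{controlled} if there is a $c>0$ such that all its members have $r_\sharp\geq c$ and are regular at all scales $r\leq c$.

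\begin{proposition}[convex limits]\label{prop_limit}
Let $\K^j$ be a controlled blowup sequence such that all $K^j_0$ contain a fixed ball. Then there is a smooth convex domain $L$ (possibly $\R^3$) containing this ball, such that a subsequence of $K_0^j$ converges to $L$ locally smoothly in an open neighborhood of $L$.
\end{proposition}

\begin{proof}
\emph{Step 1: a partial limit.} This step applies to any controlled blowup sequence. We may assume that the $1$-Lipschitz functions
\begin{equation*}
x\mapsto\min\Big\{1,\ \inf_{y\in\partial K_0^j}\big(|x-y|+1/H(y)\big)\Big\}
\end{equation*}
converge locally uniformly. Let $S$ be the zero set of the limit. Points of $S$ are limits of boundary points with $H\to\infty$, and near every other point $H$ is uniformly bounded on $\partial K^j_0$.

If boundary points $x_j$ converge to $x\notin S$, then they admit interior and exterior balls of a definite size. By \eqref{eq_reg} and Lemma \ref{lem_der} (derivative estimates), all $|\nabla^\ell A|$ are then uniformly bounded in a fixed parabolic ball around $(x,0)$. Hence, in $\R^3\setminus S$ the domains $K_0^j$ converge smoothly, with multiplicity one, to a domain $K$. By Corollary \ref{cor_convex} (local convexity), $K$ is locally convex. Its interior $\Omega$ consists of the points that have a neighborhood contained in $K_0^j$ for all large $j$. We observe that
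\begin{equation}\label{eq_ball}
\bar B\cap S=\emptyset\quad\textrm{for every open ball }B\subseteq\Omega.
\end{equation}
Indeed, it suffices to consider balls of radius at most $c$, and then we can apply \eqref{eq_reg} to a slightly smaller concentric ball.

\emph{Step 2: the visible region is convex.} Take the center of the given ball as origin, and define $\rho$ by \eqref{eq_rho}. If $\rho(\xi)<\infty$, then the endpoint $x=\rho(\xi)\xi$ lies either in $S$ or in the smooth surface $\partial K\subset\R^3\setminus S$. In the second case local convexity gives $\langle x,\nu\rangle>0$, so $\rho$ is smooth near $\xi$ and the nearby endpoints also lie in $\partial K$. By lower semicontinuity it follows that, if there are endpoints in $S$, then one of them, say $q$, is closest to the origin. Set $R=|q|$, or $R=\infty$ if there are none.

For $R'<R$ the set $\{a\xi:0\leq a\leq\min(\rho(\xi),R')\}$ is closed and connected, and near each of its points it agrees with $K\cap\bar B(0,R')$. By Tietze's theorem it is convex. Hence
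\begin{equation*}
V=\{a\xi:0\leq a<\min(\rho(\xi),R)\}\subseteq\Omega
\end{equation*}
is open and convex, and $\partial V\cap B(0,R)\subseteq\partial K$. If $R=\infty$, then $L=\bar V$ is as desired.

\emph{Step 3: there are no cones.} Suppose $R<\infty$. As $d\searrow 0$, the sets $d^{-1}(B(0,R)-q)$ increase to an open halfspace $W$, and the sets $d^{-1}(V-q)$ increase to an open convex cone $Z\subseteq W$. Every point of $\partial Z\cap W$ is a limit of points of $d^{-1}(\partial K-q)$. Translate $q$ to the origin and dilate $\K^j$ by $1/d_j$, where $d_j\to 0$. This is again a controlled blowup sequence, now with $r_\sharp\to\infty$. If $d_j\to 0$ slowly enough, then the sets that Step 1 associates to it satisfy
\begin{equation*}
0\in\hat S,\qquad Z\subseteq\hat\Omega,\qquad\partial Z\cap W\cap\hat\Omega=\emptyset.
\end{equation*}
By \eqref{eq_ball}, $\hat\Omega$ contains no open halfspace with $0$ on its boundary. In particular $Z\neq W$. The largest ball in $Z$ around a point sufficiently close to a given point of $\partial Z\cap W$ touches $\partial Z$ at some $y\in W$. By \eqref{eq_ball} we have $y\notin\hat S$. So near $y$ the surface $\partial Z$ is contained in the smooth surface $\partial\hat K$, and hence agrees with it. Moreover $H(y)>0$, since otherwise, by noncollapsing, $\hat\Omega$ would contain a halfspace bounded by the tangent plane at $y$, which passes through $0$.

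Now follow the boundary points near $y$ backwards in time along their normal trajectories. By Step 1, $H$ and $|\partial_tH|$ are uniformly bounded near $(y,0)$. So for a definite time these points stay near $y$ and satisfy $H\geq H(y)/2$. They are never new, since $H\to 0$ at new points. We thus obtain a smooth limit flow on a backwards neighborhood of $(y,0)$, and by Corollary \ref{cor_convex} (local convexity) it satisfies $\sigma\leq 0$. On the cone we have $\sigma=0$, and $e_1$ is radial. So $\sigma$ has a maximum at $(y,0)$, and \eqref{eq_sigma} gives $\omega=0$ there. By \eqref{eq_GC} this implies $e_1\lambda_2=0$. But on the cone $\lambda_2$ is homogeneous of degree $-1$, and $\lambda_2(y)>0$. This contradiction proves the proposition.
\end{proof}

The proposition allows $K^j_0$ to have other parts away from $L$. However, on compact sets these are separated from $L$ by a definite gap, so:
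\begin{equation}\label{eq_conn}
\parbox{0.82\textwidth}{\emph{If uniformly bounded connected subsets of $K_0^j$ have distance from $L$ tending to zero, then they accumulate only in $L$.}}
\end{equation}
Applied to segments, this shows that bounded sequences of points visible from an interior point of $L$ accumulate only on $\partial L$. Applied to inscribed balls, it shows that $L$ is $\alpha$-noncollapsed and that $\mu$ converges at the points of $\partial L$ with $H>0$.

\begin{theorem}[curvature estimate]\label{thm_curv}
There is an $r_0>0$ such that every admissible flow with $r_\sharp\leq r_0$ is regular at all scales $r\leq r_\sharp$.
\end{theorem}

\begin{proof}
Suppose there are counterexamples with $r_\sharp^j\to 0$. Each has bounded curvature, and so is regular at all sufficiently small scales. We can thus choose $r_j\leq r_\sharp^j$ such that the $j$-th flow is regular at all scales $r\leq r_j/2$, but not at scale $r_j$. Dilating by $1/r_j$, we get a controlled blowup sequence with $r_\sharp\geq 1$ and $B(0,1)\subseteq K_0^j$, and points $y_j\in\partial K_0^j$ with
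\begin{equation*}
|y_j|<1+1/\Lambda,\qquad H(y_j)>\Lambda.
\end{equation*}
A convex domain that contains $B(0,1)$ satisfies $\langle x,\nu\rangle\geq 1$. So Proposition \ref{prop_limit} (convex limits), applied at arbitrary times $t_j\in[-1,0]$, shows that for large $j$ we have $\langle x,\nu\rangle\geq\frac12$ at all visible points in $B(0,6)\times[-1,0]$.

Let $x_j$ be the visible point of $\partial K_0^j$ on the segment $[0,y_j]$, and note that $1\leq|x_j|<2$. By Lemma \ref{lem_star} (star-shaped flows) we have $H(x_j)\leq M_2$, so there is an exterior ball of radius $\alpha/M_2$ at $x_j$. Since $\langle x_j/|x_j|,\nu\rangle\geq\frac14$, the ray continues beyond $x_j$ inside this ball for a length of at least $\alpha/(2M_2)=1/\Lambda$. Hence $y_j=x_j$, and $H(y_j)\leq M_2\leq\Lambda$, a contradiction.
\end{proof}

In particular, every blowup sequence with $r_\sharp$ bounded away from zero is controlled, after omitting finitely many terms.

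\bigskip

\section{Ancient limits}

Let $\A$ be the class of smooth flows $\{L_t\}_{t\leq 0}$ of convex $\alpha$-noncollapsed domains with nonempty boundary and $H>0$. The boundaries $\partial L_t$ are connected, since $L_t$ is not a slab.

To see that a smooth convex $\alpha$-noncollapsed limit flow belongs to $\A$, it suffices to find one point of $\partial L_0$ with $H>0$. Indeed, if some $\partial L_t$ were empty or had a point with $H=0$, then $L_t$ would contain a halfspace, and by comparison with large balls so would $L_0$.

Any sequence in $\A$ with $0\in\partial L_0$ and $H(0,0)=1$ has a subsequence that converges smoothly to a member of $\A$. Indeed, after normalizing the interior ball at $(0,0)$ to $B(0,1)$, convexity gives $\langle x,\nu\rangle\geq 1$ at all times, so Lemma \ref{lem_star} (star-shaped flows) and Lemma \ref{lem_der} (derivative estimates) apply.

\begin{proposition}[{inscribed radius, c.f. \cite{Bre,HK3}}]\label{prop_inscribed}
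Every flow in $\A$ satisfies $\mu\leq H$. If $L_0$ contains a line, then the flow is a round shrinking cylinder.
\end{proposition}

\begin{proof}
We begin as in \cite{HK3}. By compactness, the supremum $\beta\leq1/\alpha$ of $\mu/H$ over all flows in $\A$ is attained at a point of some final time slice. For this flow, $\mu-\beta H\leq 0$ is a viscosity subsolution of the heat equation by Theorem \ref{thm_andrews} (noncollapsing). By the strong maximum principle, $\mu\equiv\beta H$.

For every $k$ there is an $x_k\in\partial L_0$ with $H\leq(1+\frac1k)H(x_k)$ on $\partial L_0\cap B(x_k,k/H(x_k))$, since otherwise we could find a convergent sequence along which $H$ grows geometrically. Rescaling at $x_k$ and passing to a limit, we may assume that $\mu=\beta H$ attains its maximum over $\partial L_0$ at a point $x_0$. Set $a=1/\mu(x_0)$ and $z(x)=x-a\nu(x)$. Then $B(z(x),a)\subseteq L_0$ for all $x\in\partial L_0$.

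Suppose $\beta>1$, so that $a\lambda_2(x_0)<1$. Then near $x_0$ the map $z$ parametrizes a surface with normal $\nu$ and principal curvatures $\lambda_i/(1-a\lambda_i)$, one of which is positive. Also, the inscribed ball at $x_0$ touches $\partial L_0$ at a second point $y$. Since $L_0$ lies on one side of its tangent plane at $y$, the function $\langle z,\nu(y)\rangle$ has a maximum at $x_0$. Hence $\nu(y)=\pm\nu(x_0)$, and $y\neq x_0$ forces $\nu(y)=-\nu(x_0)$. So $\langle z,\nu(x_0)\rangle$ has a minimum at $x_0$, which is incompatible with a positive principal curvature. Thus $\beta\leq 1$.

If $L_0$ contains a line, then so does every $L_t\supseteq L_0$, and $L_t=D_t\times\R$. Now $\mu\leq H$ says that $D_t$ contains all its osculating disks. A curve crosses its osculating circle wherever the derivative of its curvature is nonzero. So $D_t$ is a round disk.
\end{proof}

\begin{proposition}[ancient limits]\label{prop_ancient}
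Let $\K^j$ be a blowup sequence with $r_\sharp=1$, such that $0\in\partial K_0^j$ and $H(0,0)\to h\in(0,\infty)$. Let $L$, with $0\in\partial L$, be the limit obtained by applying Proposition \ref{prop_limit} (convex limits) to the interior balls at $0$.
\begin{enumerate}[(a)]
\item If for every $R$ no surgery is centered in $P(0,0,R)$ for large $j$, then $L$ is the final time slice of a flow in $\A$.
\item If $L$ contains a line, then a subsequence of $\K^j$ converges to a round shrinking cylinder, locally smoothly on all of $\R^3\times(-\infty,0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a closed ball $\bar B(z,a)$ in the interior of $L$, and consider the points visible from $z$. We apply Proposition \ref{prop_limit} (convex limits) at arbitrary bounded sequences of times. This shows that, on any compact subset of space-time and for large $j$, the visible points satisfy $\langle x-z,\nu\rangle\geq a/2$ and uniform bounds for all $|\nabla^\ell A|$.

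We claim that none of these points is new. In case (a) this is clear. In case (b), suppose that $(x_j,t_j)$ is a bounded sequence of visible new points, and let $L'\ni z$ be the convex limit of the postsurgery domains at time $t_j$. By nestedness and \eqref{eq_conn} we have $L'\supseteq L$. So $L'$ contains a line, and $\lambda_1\equiv0$ on $\partial L'$. But $x_j$ is connected within its surgery ball to the tip of a cap. By \eqref{eq_conn} these tips converge to a point of $\partial L'$ with $\lambda_1>0$. This proves the claim.

Hence, on compact sets the visible parts are radial graphs that evolve smoothly, also across transition times. They converge to a flow in $\A$ with final time slice $L$, which proves (a). In case (b), this flow is a round shrinking cylinder by Proposition \ref{prop_inscribed} (inscribed radius). The exterior balls along the visible parts at times up to $t$ cover, in the limit, the complement of the cylinder at time $t$. Since the flows are nested, $\K^j$ thus has no other parts in any given compact set for large $j$.
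\end{proof}

\bigskip

\section{Necks and existence theorem}

In this final section, we find the necks and construct the flow. We first check that thick points have a large inscribed ball. (With $\alpha/2$ in place of $\frac1{10}$, this would be immediate from \eqref{eq_comp}.)

\begin{lemma}[thick points]\label{lem_thick}
After decreasing $\bar\delta$ and $r_0$, in any admissible flow with $r_\sharp\leq r_0$ all points with $H=\frac{1}{10}r_\sharp^{-1}$ satisfy $\mu<r_\sharp^{-1}$.
\end{lemma}

\begin{proof}
Otherwise, there is a blowup sequence with $r_\sharp=1$ and $\delta_j\to 0$, such that $H(0,0)=\frac1{10}$ and $\mu(0,0)\geq 1$. If $\K^j$ has a surgery centered at $(p,t_1)$, consider
\begin{equation*}
\Phi=H+\delta_j^2\big(|x-p|^2+4(t-t_1)\big).
\end{equation*}
By Lemma \ref{lem_surgery}(i) we have $\Phi\geq\frac12$ on the entire boundary right after this surgery, and at all later new points. Since $\heat\Phi=|A|^2H\geq 0$, we get $\Phi(0,0)\geq\frac12$, that is, $|p|^2+4|t_1|\geq\frac25\delta_j^{-2}$. So Proposition \ref{prop_ancient}(a) applies, and Proposition \ref{prop_inscribed} (inscribed radius) gives $\lim\mu(0,0)\leq\frac1{10}$, a contradiction.
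\end{proof}

\begin{proposition}[paths run through necks]\label{prop_neck}
Let $\K^j$ be a blowup sequence with $r_\sharp=1$. Let $\gamma_j$ be paths in $\partial K_0^j$ that start at points with $H\leq\frac1{10}$ and end at points with $H\to\infty$. Then, after centering at suitable points of $\gamma_j$, a subsequence of $\K^j$ converges locally smoothly to a round shrinking cylinder with final radius $1$.
\end{proposition}

\begin{proof}
For large $j$, the path $\gamma_j$ passes through a point with $H=\frac1{10}$, where $\mu<1$ by Lemma \ref{lem_thick} (thick points). At its endpoint we have $\mu\geq H/2>1$. Move the last point with $\mu=1$ to the origin, and delete the part of $\gamma_j$ before it. Then $\mu\geq 1$ along $\gamma_j$, and Proposition \ref{prop_limit} (convex limits) gives a limit $L$ that contains a unit ball $B$ and has $0\in\partial L$.

Since $H\to\infty$ at their endpoints, by \eqref{eq_conn} the paths leave every bounded set. For each $k\in\mathbb{N}$, their first points at distance $k$ from the origin converge to a point $y_k\in\partial L$ with
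\begin{equation*}
|y_k|=k,\qquad\mu(y_k)\geq 1,\qquad h_k:=H(y_k)\geq\alpha.
\end{equation*}
We may assume that $y_k/k\to v$. By convexity, $L+av\subseteq L$ for all $a\geq 0$.

Choose $j(k)$ increasing sufficiently fast, center $\K^{j(k)}$ at the point of $\gamma_{j(k)}$ that approximates $y_k$, and dilate by $h_k$. As $h_k\geq\alpha$, this is a controlled blowup sequence. Its convex limit $\hat L$ is also the limit of $h_k(L-y_k)$, and has $H(0)=1$. The rays from $y_k$ in direction $v$ and the segments from $y_k$ to $0$ give a line in $\hat L$. Hence $\hat L=D\times\R v$, with $D\subset v^\perp$.

We claim that $D$ is compact. Since $D$ is convex and $\partial D$ is curved at $0$, it lies in a wedge of opening angle less than $\pi$. So any disk in $D$ through a point $x$ has radius at most $C(1+|x|)$, and by noncollapsing the curvature of $\partial D$ at $x$ is at least $\alpha/(C(1+|x|))$. If $\partial D$ were unbounded, its total curvature would be infinite, which is impossible for a convex curve.

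The convex cross-sections $h_k(L-y_k)\cap v^\perp$ converge to the compact set $D$. For large $k$ they contain disks of radius $h_k$, because $L$ contains $B+av$ for all $a\geq0$. Therefore $h_k\to h<\infty$, and $D$ contains a disk of radius $h$. We can thus omit the dilation by $h_k$, and Proposition \ref{prop_ancient}(b) shows that the recentered flows converge to a round shrinking cylinder. Its final radius is at least $1$ since its cross-section $h^{-1}D$ contains a unit disk, and at most $1$ since $\mu\geq 1$ along $\gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $\delta\leq\bar\delta$ and set $r_\sharp=1/\Hn$. Given an admissible flow on $[0,T]$, let $\mathcal{N}$ be a maximal collection of strong $\delta$-necks of radius $r_\sharp$ at time $T$ whose balls $B(p,r_\sharp/\delta)$ are disjoint. It is finite, and possibly empty.

\begin{claim}[separation]\label{claim_sep}
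If \eqref{eq_par} holds with $\Theta=\Theta(K_0,\delta)$ large enough, then $\mathcal{N}$ separates $\{H=\Htr\}$ from $\{H\leq\frac1{10}\Hn\}$ in $K_T$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_sep}]
Neither set meets the necks, on which $H$ is close to $\Hn$. If $\mathcal{N}$ does not separate them, then after surgery on all necks of $\mathcal{N}$ some component meets both sets. This component has connected boundary. Indeed, otherwise its complement would have a bounded component, and at a point of the latter's boundary farthest from the origin we would have $H<0$. The boundary stays connected when we remove the caps, which are disjoint disks. So the two sets are joined by a path in $\partial K_T$ that avoids the modified regions.

Suppose this happens along a sequence with $\Theta\to\infty$, and rescale to $r_\sharp=1$. By Proposition \ref{prop_neck} (paths run through necks), after centering at points of these paths, the flows converge to a round shrinking cylinder with final radius $1$. For large $j$, the two points on its axis at height $\pm4/\delta$ are centers of strong $\delta$-necks of radius $1$. By maximality, each of them lies within distance $2/\delta$ of the center of a neck in $\mathcal{N}$. These two necks cut the cylinder on both sides of the base point. So the path is trapped in a region where $H$ is close to $1$, a contradiction.
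\end{proof}

We increase $\Theta$ so that $H<\Htr$ holds on $\partial K_0$ and, by Definition \ref{def_cap}(b), at all new points. Now run the smooth flow. It cannot exist forever, and by \eqref{eq_comp} it continues as long as $H$ is bounded. So there is a first time $T$ at which $\max H=\Htr$.

By Claim \ref{claim_sep} (separation) we can choose a minimal subcollection of $\mathcal{N}$ that separates $\{H=\Htr\}$ from $\{H\leq\Hth\}$. We perform the surgery \eqref{eq_surgery} on these necks, and discard the components on which $H>\Hth$. In the surgery balls we have $\Hth<H<\Htr$, so the surgery changes neither of the two sets. Hence all components that meet $\{H=\Htr\}$ are discarded. By minimality, each neck joins such a component to one that meets $\{H\leq\Hth\}$, so exactly one of its two caps is discarded. Together with Lemma \ref{lem_surgery} (surgery), this verifies all requirements of Definition \ref{def_flow} (flow with surgery) at time $T$.

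The remaining domain satisfies $H<\Htr$. If it is nonempty, we restart the smooth flow, which extends our flow as an admissible flow, and repeat. Each round discards an interior ball of radius $\alpha/\Htr$, and so removes a definite volume. Hence the domain is empty after finitely many rounds. This proves the theorem.
\end{proof}

\bigskip

\end{document}
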